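# A short proof of almost-rigidity for the extinction time of Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler and Maximo proved that a positively curved metric whose Ricci flow has almost maximal extinction time is $C^0$-close to a round metric. We give a shorter proof. Their barrier construction, localized maximum principle and induction over local limits are replaced by one explicit lower bound for the Ricci tensor, which follows from the linear heat equation. The proof also removes the dependence of the constant on the topology.

## 1. Introduction

All manifolds are closed and connected, of dimension $n\ge3$. Let $g(t)$, $0\le t<T$, be a maximal Ricci flow whose scalar curvature satisfies $R\ge n(n-1)$ at time $0$. Write $d_t$ for the distance at time $t$, and set

$$\Box=\partial_t-\Delta,\qquad E=\operatorname{Ric}-\tfrac Rn\, g,\qquad T_*=\frac1{2(n-1)},\qquad \rho(t)=\frac n{2(T_*-t)}.$$

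Then $\Box R=\frac2nR^2+2|E|^2$ and $\rho'=\frac2n\rho^2$. The maximum principle, started at time $0$ and at time $t$, gives $T\le T_*$ and

$$\rho(t)\le \min R(\cdot,t)\le \frac n{2(T-t)}. \tag{1}$$

In particular,

$$\Box(R-\rho)\ge 2|E|^2. \tag{2}$$

We call $(M,g)$ *weakly PIC2* if $(M,g)\times\mathbb R^2$ has nonnegative isotropic curvature.

**Theorem 1.** *For every $n\ge3$ and $\eta>0$ there is $\tau=\tau(n,\eta)>0$ with the following property. Let $(M^n,g_0)$ be weakly PIC2 with $R\ge n(n-1)$, and suppose that the universal cover of $M$ is a homotopy sphere. If the Ricci flow of $g_0$ has singular time $T>T_*-\tau$, then $M$ carries a smooth metric $\bar g$ of constant curvature one with*

$$\sup_M|g_0-\bar g|_{g_0}<\eta .$$

### Previous work

Bamler and Maximo [BM, Theorem 1.1] proved this conclusion, with $\tau$ depending also on the topology of $M$, when $M\times\mathbb R^2$ has positive isotropic curvature. This means the strict PIC2 condition of [BS], which is positive sectional curvature if $n=3$. Under that hypothesis the universal cover is a sphere [H1, BS]. So Theorem 1 contains their theorem. I know of no other proof of it.

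The difficulty is that (1) bounds $R$ from above at only one point of each time slice, while the diameter is not known to be bounded. Bamler and Maximo overcome this in four stages.

1. They construct a subsolution of the heat equation supported in shrinking balls (their Lemma 2.3 and Appendix).
2. They use it to follow almost-minima of $R$ backwards in time (Proposition 2.2).
3. They prove local curvature bounds and take limits of possibly collapsed balls in exponential coordinates (Lemma 2.4 and the Claim in Proposition 2.5).
4. They spread the almost-Einstein condition from ball to ball by induction, until Myers' theorem applies.

### What is new

All four stages are replaced by the following estimate.

**Proposition 2.** *Let $g(t)$, $0\le t<T$, be a Ricci flow with nonnegative sectional curvature and with $R\ge n(n-1)$ at time $0$. For all $x,y\in M$ and $0<t<T$,*

$$\operatorname{Ric}(y,t)\ \ge\ \left(n-1-\sqrt{\frac{R(x,t)-\rho(t)}{t}}\;\exp\frac{d_t(x,y)^2}{2t}\right)g(t). \tag{3}$$

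Its proof uses no upper curvature bound, no cutoff function and no compactness argument. It bounds the diameter at once, and after that a single global limit suffices.

The final passage from distances to metric tensors is handled in [BM] by a reference to Alexandrov geometry. We prove it directly in Lemma 3, in an equivariant form. This is why $\tau$ does not depend on the topology.

### Results quoted

Besides textbook material, we use the following general results. The proof in [BM] relies on them too, with Cheeger–Gromov compactness in the role of (D). We use no lemma of [BM].

**(A) Harnack inequality** [BS, H2, B1]. The weak PIC2 condition implies $\sec\ge0$ and is preserved by Ricci flow. Along such a flow, for $0<s<t<T$,

$$sR(y,s)\le tR(x,t)\exp\frac{d_s(x,y)^2}{2(t-s)}.$$

**(B) Distance distortion** [H3, §17]. If $0\le\operatorname{Ric}\le (K/t)g$ for $0<t\le b$, then $0\le d_0-d_t\le C(n)\sqrt{Kt}$ for these $t$.

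**(C) Injectivity radius** [PT, Theorem 0.4]. A simply connected $n$-manifold with finite $\pi_2$, with $\sec\le K$ and with $\operatorname{Ric}\ge\delta g$, $\delta>0$, has injectivity radius at least $i(n,K,\delta)>0$.

**(D) Compactness** [H4]. Consider a sequence of $n$-dimensional Ricci flows on an open time interval, with curvature uniformly bounded on each compact subinterval. Suppose that at one time the diameters are bounded above and the injectivity radii are bounded away from zero. Then a subsequence, pulled back by time-independent diffeomorphisms, converges smoothly on compact subintervals to a Ricci flow on a closed manifold.

**(E) Einstein metrics** [B2, Theorem 1]. An Einstein manifold of dimension $n\ge4$ with nonnegative isotropic curvature is locally symmetric.

## 2. Proof of Proposition 2

For $s\le t$, let $P_{s,t}f$ be the value at time $t$ of the solution of $\Box u=0$ with $u(\cdot,s)=f$. The operator $P_{s,t}$ preserves order and constants. For a smooth function $w$ on space-time, Duhamel's formula reads

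$$\partial_r\big(P_{r,t}\,w(\cdot,r)\big)=P_{r,t}\big(\Box w(\cdot,r)\big). \tag{4}$$

**Step 1: Wang's inequality.** For every continuous $f$ and $s<t$,

$$(P_{s,t}f)^2(y)\le P_{s,t}(f^2)(x)\,\exp\frac{d_t(x,y)^2}{2(t-s)}. \tag{5}$$

This is due to F.-Y. Wang [W] for a fixed metric; see [CT] for versions with evolving metrics. We recall the short proof.

By approximation we may take $f$ smooth. Let $u(\cdot,r)=P_{s,r}f$. Along a Ricci flow, Bochner's formula gives $\Box|\nabla u|^2=-2|\nabla^2u|^2$, and hence $\Box\sqrt{|\nabla u|^2+\varepsilon}\le0$ for every $\varepsilon>0$. The maximum principle then gives

$$|\nabla P_{s,t}f|_{g(t)}\le P_{s,t}|\nabla f|_{g(s)},$$

for all smooth $f$ and all $s\le t$.

Let $\gamma:[s,t]\to M$ be a minimizing $g(t)$-geodesic from $x$ to $y$, with speed $c=d_t(x,y)/(t-s)$. Put $\phi(r)=\big(P_{r,t}\,u^2(\cdot,r)\big)(\gamma(r))$. By (4), the identity $\Box u^2=-2|\nabla u|^2$, and the gradient bound applied to $u^2(\cdot,r)$,

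$$\phi'(r)\le P_{r,t}\big(-2|\nabla u|^2+2c\,|u|\,|\nabla u|\big)(\gamma(r))\le\tfrac{c^2}2\,\phi(r).$$

Integrating from $s$ to $t$ proves (5).

**Step 2: lower Ricci bounds are carried by the heat equation.** If $\Box u=0$, the tensor $S=\operatorname{Ric}-ug$ satisfies

$$\Box S_{ij}=2R_{ikjl}R_{kl}-2R_{ik}S_{kj}.$$

The first term on the right is nonnegative definite. Indeed, if $e_k$ is an orthonormal eigenbasis of $\operatorname{Ric}$ with eigenvalues $\lambda_k\ge0$, its value on a vector $X$ is $2\sum_k\lambda_k\operatorname{Rm}(X,e_k,X,e_k)\ge0$. So the tensor maximum principle [H1] preserves $S\ge0$.

At any time $s$ we have $R\ge n(n-1)$, and hence $\operatorname{Ric}\ge(n-1-|E_s|)\,g$, where $E_s=E(\cdot,s)$. Approximating $|E_s|$ uniformly from above by smooth functions, we conclude that

$$\operatorname{Ric}(\cdot,t)\ge\big(n-1-P_{s,t}|E_s|\big)\,g(t)\qquad\text{for all } 0\le s<t. \tag{6}$$

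**Step 3: integration in $s$.** Let $\lambda$ be the least eigenvalue of $\operatorname{Ric}(y,t)$, and let $v=\max(n-1-\lambda,0)$. For $0\le s\le t/2$, inequalities (6) and (5) give

$$v^2\le (P_{s,t}|E_s|)^2(y)\le e^{d_t(x,y)^2/t}\,P_{s,t}(|E_s|^2)(x).$$

Now integrate (4) with $w=R-\rho$, using (2) and $w(\cdot,0)\ge0$:

$$R(x,t)-\rho(t)\ \ge\ 2\int_0^{t/2}P_{s,t}(|E_s|^2)(x)\,ds\ \ge\ t\,v^2e^{-d_t(x,y)^2/t}.$$

This is (3). ∎

## 3. From distances to metric tensors

Let $h$ be the metric of the unit sphere $S^n\subset\mathbb R^{n+1}$, and let $d$ be its distance function. Building almost isometries from averaged distance functions is a classical idea [OSY, Y]. On the sphere it can be done with one formula.

**Lemma 3.** *Let $g_k$ be smooth metrics on $S^n$ with $\sec\ge0$ whose distance functions $d_k$ converge uniformly to $d$. For large $k$ there are $C^1$ maps $\Phi_k:S^n\to S^n$ such that*

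$$\sup|\Phi_k^*h-g_k|_{g_k}\to0,$$

*and $\Phi_k$ commutes with every element of $O(n+1)$ that preserves $g_k$.*

*Proof.* Let $\mu$ be the round measure, scaled to have mass $n+1$. Then $\int\langle e,y\rangle\,y\,d\mu(y)=e$ for all $e\in\mathbb R^{n+1}$. Define

$$F_k(x)=\int_{S^n}\cos\big(d_k(x,y)\big)\,y\,d\mu(y),\qquad \Phi_k=\frac{F_k}{|F_k|}.$$

Since $\cos d(x,y)=\langle x,y\rangle$, we have $F_k(x)\to x$ uniformly. So $\Phi_k$ is defined for large $k$. It is equivariant because $\mu$ is $O(n+1)$-invariant. Distance functions are $1$-Lipschitz and cut loci have measure zero. Hence, by dominated convergence, $F_k$ is $C^1$ and may be differentiated under the integral.

By compactness it suffices to prove that $|\Phi_k^*h-g_k|_{g_k}(x_k)\to0$ whenever $x_k\to x$ along a subsequence. For $y\ne\pm x$, let $\xi_k(y)$ be the unit initial vector of a minimizing $g_k$-geodesic from $x_k$ to $y$. Let $\xi(y)$ be that of the minimizing round geodesic from $x$ to $y$. We claim that

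$$g_k\big(\xi_k(y),\xi_k(z)\big)\to\langle\xi(y),\xi(z)\rangle\qquad\text{for all } y,z\neq\pm x. \tag{7}$$

For small fixed $r>0$, the points $y_k=\exp^{g_k}_{x_k}(r\xi_k(y))$ converge to $\exp^h_x(r\xi(y))$. This is because every limit point $p$ satisfies $d(x,p)=r$ and $d(p,y)=d(x,y)-r$. Define $z_k$ in the same way. Toponogov's theorem gives

$$d_k(y_k,z_k)\le r\,|\xi_k(y)-\xi_k(z)|_{g_k}.$$

Letting $k\to\infty$ and then $r\to0$, we obtain

$$\limsup_{k\to\infty} g_k\big(\xi_k(y),\xi_k(z)\big)\le\langle\xi(y),\xi(z)\rangle .$$

Note that $\xi(-z)=-\xi(z)$. Applied to the pair $(z,-z)$, this inequality shows that $|\xi_k(z)+\xi_k(-z)|_{g_k}\to0$. Applied to $(y,-z)$, it then gives the matching lower bound for the $\liminf$. This proves (7).

Let $e_1,\dots,e_n$ be an orthonormal basis of $x^\perp$. Viewed as points of $S^n$, they satisfy $\xi(e_i)=e_i$. By (7) and dominated convergence,

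$$
\begin{aligned}
dF_k\big(\xi_k(e_i)\big)&=\int\sin\big(d_k(x_k,y)\big)\,g_k\big(\xi_k(y),\xi_k(e_i)\big)\,y\,d\mu(y)\\
&\longrightarrow\int\sin\big(d(x,y)\big)\,\langle\xi(y),e_i\rangle\,y\,d\mu(y)=\int\langle y,e_i\rangle\,y\,d\mu(y)=e_i .
\end{aligned}
$$

Since $F_k(x_k)\to x$ and $e_i\perp x$, also $d\Phi_k(\xi_k(e_i))\to e_i$. Thus the Gram matrix of $\xi_k(e_1),\dots,\xi_k(e_n)$ with respect to $\Phi_k^*h$ tends to the identity. By (7), so does their Gram matrix with respect to $g_k$. ∎

## 4. Proof of Theorem 1

Suppose the theorem fails for some $n$ and $\eta$. Then there are counterexamples $M_k$ with singular times $T_k\to T_*$. Let $g_k(t)$ be the flows lifted to the universal covers $\widetilde M_k$, and let $\Gamma_k$ be the deck groups. By (A), these flows are weakly PIC2 and have $\sec\ge0$. By (1),

$$\min R_{g_k(t)}\to\rho(t)\qquad\text{for each } t\in[0,T_*). \tag{8}$$

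Put $a=T_*/4$. Below, $k$ is large, constants $C$ depend only on $n$, and we pass to subsequences freely.

**Step 1: global bounds.** Let $x_k$ be a minimum point of $R_{g_k(a)}$. By (8) and Proposition 2,

$$\operatorname{Ric}_{g_k(a)}\ge\tfrac{n-1}4\,g_k(a) \tag{9}$$

on the $g_k(a)$-ball of radius $7$ about $x_k$. By Myers' argument, no minimizing geodesic in this ball is longer than $2\pi<7$. So the ball is all of $\widetilde M_k$, inequality (9) holds everywhere, and the diameter at time $a$ is at most $2\pi$.

Distances do not increase in time, so the same diameter bound holds at time $2a$. Applying (A) twice and using (8), we find for all $y$ and $0<t\le2a$ that

$$t\,R_{g_k}(y,t)\le 2a\,R_{g_k}(y,2a)\le 3a\,e^{2\pi^2/a}\min R_{g_k(3a)}\le C .$$

Since $\sec\ge0$, this and (B) give

$$|\operatorname{Rm}_{g_k(t)}|\le \frac Ct,\qquad |d_{g_k(0)}-d_{g_k(t)}|\le C\sqrt t\qquad(0<t\le2a). \tag{10}$$

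**Step 2: the limit is the shrinking sphere.** Each $\widetilde M_k$ is a homotopy sphere, so it has $\pi_1=\pi_2=0$. By (9), (10) and (C), the injectivity radii at time $a$ are bounded away from zero. By (D), the flows converge smoothly to a weakly PIC2 flow $g_\infty(t)$, $0<t<2a$, on a homotopy sphere $N$.

By (8), the function $R_{g_\infty}-\rho$ is nonnegative and vanishes somewhere at every time. By (2) and the strong maximum principle it vanishes identically, and then (2) gives $E\equiv0$. Hence

$$g_\infty(t)=(1-t/T_*)\,h,\qquad \operatorname{Ric}_h=(n-1)\,h .$$

If $n=3$, the Einstein metric $h$ has constant curvature. If $n\ge4$, then $(N,h)$ is a symmetric space by (E), and a symmetric homotopy sphere is round.

(To recall why: the geodesic symmetry at a point $p$ is an involution with an isolated fixed point, so by Smith theory it has exactly two fixed points. It fixes $2^{\mathrm{rank}}$ points of a maximal flat torus through $p$. So the rank is one, and the projective spaces are excluded by their topology.)

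We may therefore identify $(N,h)$ with the unit sphere, and regard $g_k(t)$ and $\Gamma_k$ as living on $S^n$.

**Step 3: we may assume $\Gamma_k\subset O(n+1)$.** The $\Gamma_k$-invariant metrics $\frac43g_k(a)$ converge smoothly to $h$, so their Laplace eigenvalues converge. The first nonzero eigenspace of $h$ consists of the linear functions and has dimension $n+1$. Hence the first $n+1$ nonconstant eigenfunctions of $\frac43 g_k(a)$, chosen $L^2$-orthonormal, span a $\Gamma_k$-invariant space on which $\Gamma_k$ acts orthogonally.

Let $\psi_k:S^n\to\mathbb R^{n+1}$ have these eigenfunctions as components. By elliptic estimates, a subsequence converges smoothly to a map $x\mapsto cAx$ with $c>0$ and $A\in O(n+1)$. The maps $A^{-1}\psi_k/|\psi_k|$ therefore converge smoothly to the identity of $S^n$. For large $k$ they are diffeomorphisms, and they conjugate $\Gamma_k$ into $O(n+1)$. We push the flows forward by them, which does not change the limit.

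**Step 4: back to time zero.** For each $t\in(0,2a)$, (10) and Step 2 give

$$\limsup_{k\to\infty}\ \sup|d_{g_k(0)}-d|\le C\sqrt t+\pi\big(1-\sqrt{1-t/T_*}\big).$$

Letting $t\to0$ shows that $d_{g_k(0)}\to d$ uniformly. So Lemma 3 applies to the metrics $g_k(0)$.

The metric $h$ and the maps $\Phi_k$ descend to $M_k=S^n/\Gamma_k$, and for large $k$

$$\sup_{M_k}|\Phi_k^*h-g_k(0)|_{g_k(0)}<\min(\eta,1).$$

Replace $\Phi_k:M_k\to M_k$ by a smooth map so $C^1$-close to it that this inequality persists. Then $\bar g=\Phi_k^*h$ is positive definite, so $\Phi_k$ is a local diffeomorphism. Thus $\bar g$ is a smooth metric of constant curvature one on $M_k$ that is $\eta$-close to the initial metric. This contradicts the choice of $M_k$. ∎
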